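\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{eg}{Example}

\renewcommand\labelenumi{(\theenumi)}
\newcommand\Z{\mathbb Z}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\B[1]{\mathcal B(#1)}
\newcommand\core[2]{\operatorname{c}_{#1}(#2)}
\newcommand\wt[2]{\operatorname{w}_{#1}(#2)}
\newcommand\Pa[2]{\mathcal P_{#1,#2}}
\newcommand\Min{\mathcal M_{\si,\tau}}
\newcommand\msize{\mathtt m_{\si,\tau}}
\newcommand\standing[1]{\begin{center}\fbox{#1}\end{center}}

\title{Minimal partitions with prescribed cores, by counting bead moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\si$ be an $s$-core and $\tau$ a $t$-core, where $s$ and $t$ are coprime. Fayers found the least size of a partition whose $s$-core is $\si$ and whose $t$-core is $\tau$, and matched the partitions of that size with the $s\times t$ $(0,1)$-matrices having certain row and column sums.

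We give a short self-contained proof. We build a partition from its $t$-core by moving beads on an abacus, and count the moves made in each residue class modulo $s$. The $s$-core fixes these counts up to an additive constant, and this one observation gives both the least size and the description of the partitions which attain it.
\end{abstract}

\section{Introduction}

Removing rim hooks of length $s$ from a partition for as long as possible leaves its \emph{$s$-core}. For prime $s$, the $s$-cores label the $s$-blocks of the symmetric groups, so a comparison of blocks for two primes leads to questions about two cores at once. For coprime $s$ and $t$, Anderson \cite{A} counted the \emph{$(s,t)$-cores}, which are the partitions with no rim hook of either length, and Olsson \cite{O} proved that the $t$-core of an $s$-core is an $(s,t)$-core. Fayers \cite{F11,F14} studied the two operations through actions of affine symmetric groups, and Seethalakshmi and Spallone \cite{SS} used integer matrices to count, by length, the $st$-cores with a given $s$-core and $t$-core.

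Our subject is the main theorem of Fayers's paper \cite{F}, which describes the smallest partitions with $s$-core $\si$ and $t$-core $\tau$. When $\si$ and $\tau$ are $(s,t)$-cores, these are the partitions with the right cores whose beta-sets vary only within a certain $s\times t$ rectangle, and so they correspond to $(0,1)$-matrices. The proof in \cite[Section 3]{F} compares the sizes of two partitions class by class modulo $st$, using an identity between weighted double sums. It then obtains one partition of the required kind from the Gale--Ryser theorem, and computes its size by a separate induction. Arbitrary $\si$ and $\tau$ are treated in \cite[Section 5]{F}, using Olsson's theorem and results on orbits from \cite{F14}.

Here we prove the same statements from the definition of a core. A partition with $t$-core $\tau$ is reached from $\tau$ by moving beads in steps of $t$. Read modulo $s$, these moves form a flow around a cycle of length $s$, and the $s$-core records the net gain at each vertex. As is familiar, the net gains determine a flow on a cycle up to a constant. So the cheapest conceivable flow is the one which leaves some edge unused, and an unused edge is exactly what confines the beads to the rectangle. A greedy choice of moves shows that this flow occurs. This gives Theorem~\ref{main}. An induction on $|\si|+|\tau|$ then gives the general case, Theorem~\ref{general}, and proves Olsson's theorem on the way. We do not revisit the applications to conjugate partitions in \cite{F}.

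Several ingredients are borrowed. Peaks, pinch-points and their basic properties (Lemmas~\ref{push} and~\ref{peak}) come from \cite{F}, where single moves inside the rectangle are also used to compute the size. The greedy step (Proposition~\ref{exist}) is essentially the transfer argument in Krause's proof \cite{K} of the Gale--Ryser theorem. The involution in Lemma~\ref{swap} is a generator of the action introduced in \cite{F11}; compare \cite[Lemma 3.1]{F14}. All of these are proved below. The new step is to count moves for \emph{every} partition with $t$-core $\tau$ (Proposition~\ref{count}), which removes the need for a separate comparison of sizes.

\section{Partitions, beads and the abacus}

This section fixes notation and recalls the standard facts on which the proof rests.

\subsection*{Beta-sets and cores}

The \emph{beta-set} of a partition $\la=(\la_1,\la_2,\dots)$ is $\B\la=\{\la_r-r\mid r\ge1\}$. We call its elements \emph{beads}, and all other integers \emph{spaces}. Moving a bead to a space produces another beta-set, and any two beta-sets differ by finitely many such moves.

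A \emph{forward $k$-move} takes a bead from $b$ to a space at $b+k$, and a \emph{backward $k$-move} is the reverse. These moves add and remove rim $k$-hooks, so they change the size $|\la|$ by $\pm k$. A \emph{$k$-core} is a partition admitting no backward $k$-move. All maximal sequences of backward $k$-moves from $\la$ end at the same partition $\core k\la$, the \emph{$k$-core of $\la$}, and have the same length $\wt k\la$, the \emph{$k$-weight} \cite[Section 2.7]{JK}. Thus $k$-moves preserve the $k$-core, and
\[
|\la|=|\core k\la|+k\wt k\la .
\]

\standing{Throughout the paper, $s,t>1$ are coprime integers.}

For an $s$-core $\si$ and a $t$-core $\tau$, let $\Pa\si\tau$ be the set of partitions $\la$ with $\core s\la=\si$ and $\core t\la=\tau$. We write $\Min$ for the set of its members of least size, and $\msize$ for that size. (The proofs will show that $\Pa\si\tau$ is non-empty.)

\subsection*{The abacus and pinch-points}

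Given $x\in\Z$, we arrange the integers on an abacus with $t$ columns by putting
\[
x-st+it+js\quad\text{in row $i$ and column $j$}\qquad(i\in\Z,\ 1\le j\le t).
\]
Each integer appears exactly once; this is a strip of Anderson's diagram \cite{A}. Row numbers increase downwards, so a forward $t$-move takes a bead one step down. The class $x+it+s\Z$, in increasing order, consists of rows $\dots,i-s,i,i+s,\dots$, each read from left to right.

Rows $1,\dots,s$ form the \emph{rectangle}. The integers above it are those of the form $x-as-bt$ with $a,b\ge0$, and the integers below it are those of the form $x+as+bt$ with $a,b>0$. Following \cite{F}, we call $x$ a \emph{pinch-point} for $\la$ if there are only beads above the rectangle and only spaces below it. In that case $\la$ is determined by the $s\times t$ matrix $M(\la)$ which has a $1$ for each bead in the rectangle and a $0$ for each space. We denote the row sums of $M(\la)$ by $\hat\la_1,\dots,\hat\la_s$.

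\begin{lemma}\label{push}
If $x$ is a pinch-point for $\la$, then it is a pinch-point for $\core s\la$ and $\core t\la$. Their matrices are obtained from $M(\la)$ by pushing the $1$s to the left of each row, and to the top of each column, respectively.
\end{lemma}

\begin{proof}
A backward move cannot start below the rectangle or finish above it. So a backward $s$-move is a step to the left inside the rectangle, and a backward $t$-move is a step upwards inside the rectangle.
\end{proof}

\section{Minimal partitions for two $(s,t)$-cores}

\standing{In this section $\si$ and $\tau$ are both $(s,t)$-cores.}

\subsection*{Peaks}

For an integer $a$ and a partition $\la$, define the \emph{excess}
\[
e_a(\la)=\bigl|(a+s\Z)\cap\B\la\setminus\B\tau\bigr|-\bigl|(a+s\Z)\cap\B\tau\setminus\B\la\bigr|.
\]
Moving a bead from $a$ to $b$ subtracts $1$ from $e_a$ and adds $1$ to $e_b$. So the excesses of the $s$ classes sum to zero, and are unchanged by $s$-moves. The beads of an $s$-core in any one class have the form $p,p-s,p-2s,\dots$. Hence an $s$-core is determined by its excesses, and those of $\si$ are
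\[
\delta_a=\tfrac1s\bigl(\max(\B\si\cap(a+s\Z))-\max(\B\tau\cap(a+s\Z))\bigr).
\]
It follows that
\begin{equation}\label{test}
\core s\la=\si\quad\Longleftrightarrow\quad e_a(\la)=\delta_a\text{ for all }a.
\end{equation}

The partial sums $\delta_0+\delta_t+\dots+\delta_{kt}$ are periodic in $k$, with period $s$. Choose $k$ for which the partial sum is greatest, and let $x$ be the largest bead of $\tau$ in $kt+s\Z$. An integer $x$ obtained in this way is called a \emph{peak} for $(\si,\tau)$. We fix any peak $x$, use it to draw the abacus, and put
\[
d_i=-(\delta_{x+t}+\delta_{x+2t}+\dots+\delta_{x+it})\qquad(0\le i\le s).
\]
Then $d_0=d_s=0$, and the choice of $k$ says that $d_i\ge0$ for every $i$.

\begin{lemma}\label{peak}
The peak $x$ is a pinch-point for $\si$ and for $\tau$.
\end{lemma}

\begin{proof}
The beads of an $(s,t)$-core are closed under subtracting $s$ and $t$, so it is enough that $x$ be a bead and $x+s+t$ a space. This holds for $\tau$, because $x$ is a bead and $x+s$ is a space. It then holds for $\si$, because $\delta_x=d_{s-1}\ge0$ and $\delta_{x+t}=-d_1\le0$.
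\end{proof}

By Lemma~\ref{push}, the $1$s in $M(\si)$ and $M(\tau)$ are pushed both to the left and to the top. So $\hat\si$ and $\hat\tau$ are partitions, and these two matrices are their Young diagrams.

\subsection*{Counting moves}

A \emph{route} is a finite sequence of forward $t$-moves starting from $\tau$. The partitions with $t$-core $\tau$ are precisely the ends of routes, and the length of a route is the $t$-weight of its end. Given a route and $0\le i\le s$, let $f_i$ be the number of its moves which start in a row congruent to $i$ modulo $s$. Thus $f_0=f_s$.

\begin{propn}\label{count}
The end $\la$ of a route has $s$-core $\si$ if and only if $f_i=d_i+f_0$ for all $i$. When this holds,
\[
\wt t\la=d_1+\dots+d_s+sf_0.
\]
\end{propn}

\begin{proof}
For $1\le i\le s$, the class $x+it+s\Z$ gains $f_{i-1}$ beads along the route and loses $f_i$. So
\begin{equation}\label{flow}
e_{x+it}(\la)=f_{i-1}-f_i,\qquad\text{while}\qquad\delta_{x+it}=d_{i-1}-d_i.
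\end{equation}
By \eqref{test}, $\core s\la=\si$ if and only if $f_i-d_i$ is independent of $i$. The length of the route is $f_1+\dots+f_s$.
\end{proof}

So we should look for routes with $f_0=0$. We first identify their ends, and then find one which produces the $s$-core $\si$.

\begin{lemma}\label{confined}
A partition with $t$-core $\tau$ has $x$ as a pinch-point if and only if it is the end of a route with $f_0=0$.
\end{lemma}

\begin{proof}
If $f_0=0$, then no bead crosses the top or bottom edge of the rectangle, so the pinch-point of $\tau$ persists. Conversely, if $x$ is a pinch-point, then by Lemma~\ref{push} we can return to $\tau$ by steps inside the rectangle. Reversing them gives a route whose moves all start in rows $1,\dots,s-1$.
\end{proof}

\begin{propn}\label{exist}
There is a route with $f_i=d_i$ for all $i$.
\end{propn}

\begin{proof}
The empty route satisfies $f_i\le d_i$ for all $i$. Take a longest route with this property, let $\mu$ be its end, and put $g_i=d_i-f_i\ge0$. Since $f_0=0$, the partition $\mu$ has $x$ as a pinch-point. It therefore agrees with $\si$ outside the rectangle, and \eqref{flow} gives
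\[
\hat\mu_i-\hat\si_i=e_{x+it}(\mu)-\delta_{x+it}=g_i-g_{i-1}\qquad(1\le i\le s).
\]
Suppose the $g_i$ are not all zero, and let $i$ be the first index at which $g_i$ is greatest. As $g_0=g_s=0$, we have $0<i<s$ and $g_{i-1}<g_i\ge g_{i+1}$. Hence
\[
\hat\mu_i>\hat\si_i\ge\hat\si_{i+1}\ge\hat\mu_{i+1}.
\]
So some bead in row $i$ has a space immediately below it. Moving this bead down lengthens the route and, because $g_i>0$, preserves the property. This is a contradiction.
\end{proof}

We can now deduce the main theorem of \cite{F}, together with its formula for the weight. As usual, $\hat\tau'$ denotes the conjugate of $\hat\tau$.

\begin{thm}[Fayers]\label{main}
Let $\si$ and $\tau$ be $(s,t)$-cores, and let $x$ be any peak for $(\si,\tau)$.
\begin{enumerate}
\item The set $\Min$ is non-empty, and consists of those partitions in $\Pa\si\tau$ for which $x$ is a pinch-point.
\item Its members have $t$-weight $\sum_{i=1}^s i\,\delta_{x+it}$, so that $\msize=|\tau|+t\sum_{i=1}^s i\,\delta_{x+it}$.
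\item The map $\la\mapsto M(\la)$ is a bijection from $\Min$ to the set of $s\times t$ $(0,1)$-matrices with row sums $\hat\si_1,\dots,\hat\si_s$ and column sums $\hat\tau'_1,\dots,\hat\tau'_t$.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions~\ref{count} and~\ref{exist}, the least $t$-weight in $\Pa\si\tau$ is
\[
\sum_{i=1}^sd_i=\sum_{i=1}^si(d_{i-1}-d_i)=\sum_{i=1}^si\,\delta_{x+it},
\]
and a member of $\Pa\si\tau$ attains it exactly when it is the end of a route with $f_0=0$. With Lemma~\ref{confined}, this proves (1) and (2).

By Lemma~\ref{push}, a partition with pinch-point $x$ lies in $\Pa\si\tau$ exactly when its matrix has the row sums of $M(\si)$ and the column sums of $M(\tau)$. Every $(0,1)$-matrix with these column sums comes from a partition, since it can be obtained from $M(\tau)$ by moving beads. This proves (3).
\end{proof}

\begin{eg}
We take the example from \cite[Section 3]{F}, in which $s=3$, $t=4$, $\si=(1)$ and $\tau=(2)$. Here $(\delta_0,\delta_1,\delta_2)=(1,-1,0)$, so $x=-3$ and $(d_0,d_1,d_2,d_3)=(0,1,1,0)$. The rectangle and the two matrices are
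\[
\begin{matrix}-8&-5&-2&1\\-4&-1&2&5\\0&3&6&9\end{matrix}
\qquad\quad
M(\tau)=\begin{pmatrix}1&1&1&1\\1&0&0&0\\0&0&0&0\end{pmatrix}
\qquad
M(\si)=\begin{pmatrix}1&1&1&0\\1&0&0&0\\1&0&0&0\end{pmatrix}.
\]
A minimal partition is reached from $\tau$ by one move out of row $1$ and one move out of row $2$. Either one of the beads $-5,-2,1$ moves twice, or the bead $-4$ moves and so does one of the four beads in row $1$. So there are seven minimal partitions, each of size $2+4\cdot2=10$.
\end{eg}

\section{Arbitrary cores}

We now let $\si$ be any $s$-core and $\tau$ any $t$-core. To reach the situation of Theorem~\ref{main}, we shrink $\si$ and $\tau$ one step at a time.

\begin{lemma}\label{swap}
If the $s$-core $\si$ is not a $t$-core, then there is an involution $\pi$ on the set of partitions such that $|\pi\si|<|\si|$ and, for every $\la$,
\[
\core t{\pi\la}=\core t\la,\qquad\core s{\pi\la}=\pi\core s\la,\qquad\wt s{\pi\la}=\wt s\la.
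\]
\end{lemma}

\begin{proof}
Choose a bead $b$ of $\si$ such that $b-t$ is a space. The pairs $\{c-t,c\}$ with $c\equiv b\pmod s$ are disjoint; let $\pi:\Z\to\Z$ interchange the two members of each pair and fix all other integers. For any $\la$, only finitely many pairs contain exactly one bead, so $\pi$ changes $\B\la$ by finitely many $t$-moves. The result is the beta-set of a partition $\pi\la$ with the same $t$-core as $\la$.

Since $\pi$ is a bijection commuting with translation by $s$, it carries maximal sequences of backward $s$-moves to maximal sequences of backward $s$-moves. This gives the other two equations.

Finally, $\si$ is an $s$-core, so in each pair $c$ is a bead of $\si$ if $c\le b$, and $c-t$ is a space if $c\ge b$. So the $t$-moves which $\pi$ performs on $\si$ are all backward, and there is at least one of them.
\end{proof}

\begin{thm}[Fayers]\label{general}
Let $\si$ be an $s$-core and $\tau$ a $t$-core. Then $\bar\si=\core t\si$ and $\bar\tau=\core s\tau$ are $(s,t)$-cores, and there is a bijection $\Pa\si\tau\to\Pa{\bar\si}{\bar\tau}$ which lowers every size by $|\si|-|\bar\si|+|\tau|-|\bar\tau|$.

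Consequently $\Min$ is in bijection with the set of $(0,1)$-matrices which Theorem~\ref{main} assigns to $(\bar\si,\bar\tau)$, and
\[
\msize=|\tau|+t\Bigl(\wt t\si+\sum_{i=1}^si\,\delta_{x+it}\Bigr),
\]
where the numbers $\delta_a$ and the peak $x$ are those of $(\bar\si,\bar\tau)$.
\end{thm}

\begin{proof}
We prove the first paragraph by induction on $|\si|+|\tau|$. If $\si=\bar\si$ and $\tau=\bar\tau$, we use the identity map. Otherwise we may assume, by the symmetry between $(s,\si)$ and $(t,\tau)$, that $\si$ is not a $t$-core. Take $\pi$ as in Lemma~\ref{swap}. Then $\pi\si$ is a smaller $s$-core with $t$-core $\bar\si$, and $\pi$ maps $\Pa\si\tau$ bijectively to $\Pa{\pi\si}\tau$. It preserves $s$-weights, so it lowers every size by $|\si|-|\pi\si|$. Now apply the inductive hypothesis to $(\pi\si,\tau)$.

The second paragraph follows from Theorem~\ref{main}, since $|\si|-|\bar\si|=t\wt t\si$.
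\end{proof}

The remaining sizes which occur in $\Pa\si\tau$ are $\msize+st,\ \msize+2st,\dots$. Indeed, all sizes in $\Pa\si\tau$ are congruent modulo $s$ and modulo $t$, and advancing the largest bead by $st$ changes neither core.

\begin{eg}
Take $s=3$, $t=4$, $\si=(4,2,1^2)$ and $\tau=(2^2)$. Then $\bar\si$ is empty, $\wt4\si=2$ and $\bar\tau=(1)$. For $(\bar\si,\bar\tau)$ we find $(\delta_0,\delta_1,\delta_2)=(-1,0,1)$, $x=-4$ and $(d_0,d_1,d_2,d_3)=(0,1,1,0)$. So $\msize=4+4(2+2)=20$, and the minimal partitions correspond to the eight $(0,1)$-matrices with row sums $3,2,1$ and column sums $2,2,1,1$.
\end{eg}

\begin{thebibliography}{9}

\bibitem{A} J.~Anderson, Partitions which are simultaneously $t_1$- and $t_2$-core, \emph{Discrete Math.} \textbf{248} (2002), 237--243.

\bibitem{F11} M.~Fayers, The $t$-core of an $s$-core, \emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 1525--1539.

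\bibitem{F14} M.~Fayers, A generalisation of core partitions, \emph{J. Combin. Theory Ser. A} \textbf{127} (2014), 58--84.

\bibitem{F} M.~Fayers, Minimal partitions with a given $s$-core and $t$-core, arXiv:2011.08643.

\bibitem{JK} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Encyclopedia of Mathematics and its Applications \textbf{16}, Addison-Wesley, 1981.

\bibitem{K} M.~Krause, A simple proof of the Gale--Ryser theorem, \emph{Amer. Math. Monthly} \textbf{103} (1996), 335--337.

\bibitem{O} J.~B.~Olsson, A theorem on the cores of partitions, \emph{J. Combin. Theory Ser. A} \textbf{116} (2009), 733--740.

\bibitem{SS} K.~Seethalakshmi and S.~Spallone, A Chinese Remainder Theorem for partitions, arXiv:2105.07611.

\end{thebibliography}

\end{document}
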